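\documentclass[a4paper]{amsart}

\usepackage[plainpages=false]{hyperref}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\title{The Smallest Height in Finite Extensions of $\mathbb{Q}^{tr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of the field $\Q^{tr}$ of totally real numbers. Pottmeyer gave a positive, but exponentially small, lower bound for the Weil height of the non-zero elements of $F$ with a conjugate off the unit circle. We find the best possible bound. If the normal hull of $F(i)$ over $\Q$ has degree $n$ over $\Q^{tr}(i)$ and $n$ is large, then it is $\frac{1}{2n}\log\frac{1+\sqrt5}{2}$. We prove the corresponding sharp result over every number field $K$, describe the elements whose height comes close to the bound, and extend Dobrowolski's inequality from $K$ to $K^{tr}$.
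\end{abstract}

\maketitle

\section{Introduction}

We regard $\Qbar$ as a subfield of $\mathbb{C}$, write $\iota$ for complex conjugation, and denote by $h$ the absolute logarithmic Weil height (see \cite{BG}). Given a number field $K$, let $K^{tr}$ be the field of algebraic numbers all of whose $K$-conjugates are real, and let $U_K$ be the group of algebraic numbers all of whose $K$-conjugates have modulus one. By \cite{Po}, Lemmas 1 and 2, we have $K^{tr}=(K\cap\R)^{tr}$ and $U_K\subseteq K^{tr}(i)$. Since $U_{K\cap\R}\subseteq U_K$, nothing is lost by the following convention: \emph{$K$ is a number field contained in $\R$, and $k=[K:\Q]$.} Then $K^{tr}/K$ is Galois.

Put $\varphi=\frac{1+\sqrt5}{2}$. Schinzel \cite{Sch73} proved that $h\geq\frac12\log\varphi$ on $\Q^{tr}(i)^*\setminus U_\Q$. Pottmeyer \cite{Po}, Theorem 1, showed that for every finite extension $F$ of $K^{tr}$ there is an effective $c_F>0$ with $h\geq c_F$ on $F^*\setminus U_K$. Our aim is to find the true size of $c_F$. Let $\widetilde F$ be the normal hull of $F(i)$ over $K$, and set
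$$n(F)=[\widetilde F:K^{tr}(i)],\qquad \lambda_K=\tfrac12\min\{h(\eta)\mid \eta>1,\ \eta+\eta^{-1}\in K\}.$$
By the theorems of Northcott and Kronecker the minimum exists and is positive. We will see that $\lambda_K\leq\lambda_\Q=\frac12\log\varphi$.

\begin{theorem}\label{sharp}
There is an effective absolute constant $C$ with the following property. If $n\geq C^k$ is an integer and $F$ is a finite extension of $K^{tr}$ with $n(F)\leq n$, then
$$h(\alpha)\geq\frac{\lambda_K}{n}\qquad\text{for all }\alpha\in F^*\setminus U_K.$$
For every $K$ and every $n$, equality occurs in some $F$ with $n(F)=n$. For $K=\Q$ and $n\geq C$ the bound reads
$$h(\alpha)\geq\frac{1}{2n}\log\left(\frac{1+\sqrt5}{2}\right),$$
with equality if and only if $\alpha$ is a root of unity times $\varphi^{\pm1/n}$.
\end{theorem}

Neither hypothesis can simply be omitted. There is no bound in terms of $[F:K^{tr}]$ and $K$ alone (Example \ref{ex:hull}), and the inequality is false for $K=\Q$ and $n=4$ (Example \ref{ex:four}). We do not determine the best constant for $n<C^k$, and the $C$ coming from our proof is very large.

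The next result has no restriction on the degree and uses a finer invariant. Let $m(F)$ be the number of conjugates of $\iota$ in $\Gal(\widetilde F/K)$. All of them fix $K^{tr}$ and send $i$ to $-i$, so $m(F)\leq n(F)$. For $x\geq1$ we define the decreasing function $\omega(x)=\bigl(\frac{\log\log16x}{\log16x}\bigr)^3$.

\begin{theorem}\label{uniform}
There is an effective absolute constant $c>0$ such that for every finite extension $F$ of $K^{tr}$, with $m=m(F)$, we have
$$h(\alpha)\geq c\,\frac{\omega(km)}{km}\qquad\text{for all }\alpha\in F^*\setminus U_K.$$
\end{theorem}

For $F=K^{tr}$ this says that Dobrowolski's bound for $K$ holds, up to a constant, on the infinite extension $K^{tr}$. Removing the factor $\omega$ is equivalent to Lehmer's conjecture for real algebraic numbers (Corollary \ref{cor:lehmer}).

Theorem \ref{sharp} comes from a description of all elements of small height.

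\begin{theorem}\label{structure}
There is an effective absolute constant $n_0$ with the following property. Let $\alpha\in\Qbar^*\setminus U_K$ and $n=n(K^{tr}(\alpha))$. If
$$n\geq n_0\qquad\text{and}\qquad h(\alpha)\leq\frac{\log n}{250\,kn},$$
then $\alpha=u\,\eta^{1/(2n)}$, where $u\in U_K$ and $\eta\neq1$ is a positive number with $\eta+\eta^{-1}\in K$. Moreover, $h(\alpha)\geq h(\eta)/(2n)$.
\end{theorem}

Let us compare this with earlier work. The constant in \cite{Po} is derived from an inequality of Garza \cite{Ga07}. If $F$ has no real $K$-embedding, it equals $\frac{1}{4km}\operatorname{arsinh}(2^{-km})$, which is less than $2^{-km}$. In the other case it is exponentially small in the inverse of the proportion of real embeddings; we return to that parameter in the final remark. Fili and Petsche \cite{FP15} proved that $\liminf h\geq\frac{7\zeta(3)}{4\pi^2k}$ on $K^{tr}$, and Fili and Pottmeyer \cite{FP19} gave a version with an error term depending on the degree of the element. These bounds have the right order in $k$, but they allow finitely many exceptions. Without exceptions, the best we can extract from the classical arguments is of order $(km)^{-2}/\log(3km)$.

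For number fields, Amoroso and David \cite{AD99} proved Lehmer's conjecture in the Galois case, and Amoroso and Masser \cite{AM16} sharpened their bound. In those results the degree is taken over $\Q$, whereas $n(F)$ ignores the totally real part of the field, however large it is. We borrow from these papers the idea of arguing according to the multiplicative rank of the conjugates.

We use two height bounds without proof. Here and below, the constants implied by $\ll$ and $\gg$ are effective and absolute. If $x\in\Qbar^*$ has degree at most $d$ and is not a root of unity, then by Dobrowolski \cite{Do79}
\begin{equation}\label{dob}
h(x)\gg\omega(d)/d.
\end{equation}
If $x_1,x_2$ are multiplicatively independent and $[\Q(x_1,x_2):\Q]\leq d$, then
\begin{equation}\label{adv}
h(x_1)h(x_2)\geq d^{-1}(33600\log3d)^{-36}.
\end{equation}
This is a theorem of Amoroso and David \cite{AD99}, in the explicit form of Amoroso and Viada \cite{AV12}, Corollary 1.6.

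In Section \ref{sec:uniform} we pass to the fixed field $L$ of the centralizer of $\iota$, show that any two sufficiently small elements of $L^{tr}$ are multiplicatively dependent, and deduce Theorem \ref{uniform}. In Section \ref{sec:sharp} we show that this dependence forces $-\iota$ to act as a reflection on the group generated by the conjugates of $|\alpha|^2$. As rational reflection groups contain few reflections, this leads to Theorems \ref{structure} and \ref{sharp}. Section \ref{sec:app} contains consequences and examples.

\section{Proof of Theorem \ref{uniform}}\label{sec:uniform}

Let $L$ be a number field. For each place $v$ of $L$ put $w_v=[L_v:\Q_v]/[L:\Q]$, and fix an absolute value $|\cdot|_v$ on $\Qbar$ above $v$ which extends a standard absolute value of $\Q$. Let $S\subseteq\Qbar^*$ be finite, non-empty and stable under $\Gal(\Qbar/L)$. Write $A_v$ for the mean of $\bigl|\log|x|_v\bigr|$ over $x\in S$, and $h_S$ for the mean of $h$ over $S$. From $h(x)=h(x^{-1})$ we get
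\begin{equation}\label{local}
\sum_v w_vA_v=2h_S.
\end{equation}

The first lemma is a variant of Mahler's discriminant inequality \cite{Ma64}, used as in \cite{BZ01}, \cite{FP15} and \cite{FP19}. What matters for us is the extra gain when the elements of $S$ are close to $1$.

\begin{lemma}\label{disc}
Let $\Sigma$ be a non-empty set of real places of $L$, and $w=|\Sigma|/[L:\Q]$. Assume that $D=|S|\geq2$, and that the embeddings of $\Qbar$ above $\Sigma$ map $S$ to positive real numbers. If $A$ is the mean of $A_v$ over $v\in\Sigma$, then
$$w\log\frac{1}{2A}\leq2h_S+\frac{\log D}{D-1}.$$
\end{lemma}

\begin{proof}
The product $\Delta=\prod(x-y)^2/(xy)$, taken over the two-element subsets $\{x,y\}$ of $S$, lies in $L^*$. We claim that
$$\frac{\log|\Delta|_v}{D(D-1)}\leq A_v+\begin{cases}0&\text{if $v$ is finite},\\ \frac{\log D}{D-1}&\text{if $v$ is infinite},\\ \log(2A_v)&\text{if }v\in\Sigma.\end{cases}$$
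At a finite place each factor has absolute value at most $\max(|x/y|_v,|y/x|_v)$, which gives the first case. The second case is Hadamard's inequality for the Vandermonde determinant, namely
$$|\Delta|_v\leq D^D\prod_{x\in S}\max(1,|x|_v)^{2(D-1)}|x|_v^{-(D-1)}.$$
For $v\in\Sigma$ put $\theta=\bigl|\log|x/y|_v\bigr|$. By positivity, the factor belonging to $\{x,y\}$ has absolute value $e^\theta(1-e^{-\theta})^2\leq e^\theta\theta^2$. The mean of $\theta$ over the $D(D-1)/2$ pairs is at most $2A_v$, so the third case follows from the concavity of the logarithm.

Now multiply by $w_v$ and sum over $v$. The product formula, \eqref{local} and concavity once more give the lemma.
\end{proof}

Assume now that $L\subseteq\R$. For $x\in\Qbar^*$ let $a_L(x)$ be the mean of $\bigl|\log|x'|\bigr|$ over the $L$-conjugates $x'$ of $x$. By \eqref{local},
\begin{equation}\label{abound}
a_L(x)\leq2[L:\Q]\,h(x).
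\end{equation}
Let $P_L$ be the group of algebraic numbers all of whose $L$-conjugates are positive real numbers. It is torsion free.

\begin{proposition}\label{rankone}
There is an effective absolute constant $\ell_0\geq3$ with the following property. Let $\ell\geq\max(\ell_0,[L:\Q])$, and let $0<t\leq\log\ell$ and $\delta>0$ satisfy
\begin{equation}\label{tdelta}
\log\frac{1}{26\delta}\geq26t+\frac13.
\end{equation}
Then any two elements of
$$B=\{x\in P_L\mid h(x)\leq t/\ell,\ a_L(x)\leq\delta\}$$
are multiplicatively dependent, and $x+x^{-1}\in L$ for all $x\in B$.
\end{proposition}

\begin{proof}
For $x\in P_L$ put $\|x\|=\max(\ell h(x)/t,\,a_L(x)/\delta)$. This function is invariant under $\Gal(\Qbar/L)$, vanishes only at $1$, and satisfies $\|xy\|\leq\|x\|+\|y\|$ and $\|x^e\|=|e|\,\|x\|$ for $e\in\mathbb{Z}$. Its unit ball is $B$.

Let $B'=\{x\in P_L\mid\|x\|\leq13\}$. Apply Lemma \ref{disc} to a finite Galois stable subset of $B'$ with $D\geq2$ elements, where $\Sigma$ consists of the place given by $L\subseteq\R$. We have $w\geq1/\ell$, $A\leq13\delta$ and $h_S\leq13t/\ell$. Hence \eqref{tdelta} gives $(D-1)/\log D\leq3\ell$. If $\ell_0$ is large, it follows that
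$$|B'|\leq X:=4\ell\log\ell.$$
In particular $B$ is finite.

Suppose that $B$ contains two independent elements. Choose $x_1\in B\setminus\{1\}$ with $\|x_1\|$ minimal. Among the elements of $B$ which are independent of $x_1$, choose $x_2$ with $\|x_2\|$ minimal. We bound the degrees of $x_1$ and $x_2$ by reducing modulo cubes, in the manner of Minkowski's count of minimal lattice vectors.

Let $O$ be the set of $L$-conjugates of $x_1$, or that of $x_2$. If $y,y'\in O$ and $y/y'=z^3$ with $z\in P_L$, then $\|z\|\leq\frac23\|x_2\|$, so $z$ and $x_1$ are dependent. Thus the elements of $O$ in a given class modulo $P_L^3$ lie on an affine line in the vector space $P_L\otimes\Q$. The Galois group acts on the span of $O$ through a finite group, so $O$ lies on a sphere for an invariant positive definite quadratic form. A line meets a sphere in at most two points. Therefore $O$ has a subset $O'$ with $|O'|\geq|O|/2$ whose elements are distinct modulo $P_L^3$.

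The map
$$O'\times O'\times O'\longrightarrow B',\qquad(y_1,y_2,y_3)\longmapsto y_1y_2^3y_3^9,$$
is injective. Indeed, the class of the image modulo $P_L^3$ determines $y_1$. As $P_L$ is torsion free we then know $y_2y_3^3$, which determines $y_2$ and $y_3$ in the same way. Hence $|O|\leq2X^{1/3}$, and so $[\Q(x_1,x_2):\Q]\leq4\ell X^{2/3}$. Now \eqref{adv} yields
$$\frac{(\log\ell)^2}{\ell^2}\geq h(x_1)h(x_2)\gg\ell^{-5/3}(\log\ell)^{-37},$$
which is false if $\ell_0$ is large. This proves the first assertion.

Let $x\in B\setminus\{1\}$. An $L$-conjugate $x'$ of $x$ lies in $B$, so $x$ and $x'$ are dependent. They are positive and have the same non-zero height, so $x'=x^{\pm1}$. Thus $x+x^{-1}\in L$.
\end{proof}

\begin{lemma}\label{central}
Let $F/K^{tr}$ be finite, and let $L$ be the fixed field of the centralizer $Z$ of $\iota$ in $\Gal(\widetilde F/K)$. Then $L\subseteq\R$ and $[L:K]=m(F)$. For all $y\in\widetilde F^*$ and $\sigma\in Z$ we have $\sigma(|y|^2)=|\sigma y|^2$. Moreover, $|y|^2\in P_L$ and $h(|y|^2)\leq2h(y)$.
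\end{lemma}

\begin{proof}
The subgroup $Z$ is closed, has index $m(F)$ and contains $\iota$. The remaining statements follow from $|y|^2=y\cdot\iota y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We may replace $F$ by $\widetilde F$ and $\alpha$ by a $K$-conjugate, and so assume that $x=|\alpha|^2\neq1$. Take $L$ from Lemma \ref{central}, and put $\ell=\max(\ell_0,km)$, $t=\frac1{100}$ and $\delta=\frac1{50}$. Then \eqref{tdelta} holds.

If $h(\alpha)>\frac{1}{200\ell}$ we are done. Otherwise $x\in B$, by Lemma \ref{central} and \eqref{abound}. By Proposition \ref{rankone} the positive number $x\neq1$ has degree at most $2km$ over $\Q$. Hence \eqref{dob} gives $h(\alpha)\geq\frac12h(x)\gg\omega(km)/(km)$.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{structure}}\label{sec:sharp}

Fix $\alpha\in\Qbar^*\setminus U_K$, and let $N$ be the normal hull of $K^{tr}(i,\alpha)$ over $K$. Until the end of the proof of Theorem \ref{structure} we write
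$$\Gamma=\Gal(N/K),\qquad H=\Gal(N/K^{tr}),\qquad H_0=\Gal(N/K^{tr}(i)),$$
as well as $n=|H_0|$ and $s=\log_2(4n)$. The groups $H$ and $H_0$ are normal in $\Gamma$, and $|H|=2n$. The elements $\iota_\tau=\tau\iota\tau^{-1}$, for $\tau\in\Gamma$, generate $H$, since their common fixed field is $K^{tr}$. Note that $K^{tr}(i)$ contains $U_K$, and hence all roots of unity.

We give $\Gamma$ its Haar probability measure. It acts with finite orbits on the vector space $V=N^*\otimes\Q$, which we write additively. An element of $N^*$ and its image in $V$ are denoted by the same letter. For $y\in N^*$, the relation $(1+\iota)y=0$ in $V$ means $|y|=1$. Hence
\begin{equation}\label{circle}
y\in U_K\iff(1+\iota_\tau)y=0\text{ for all }\tau\in\Gamma.
\end{equation}

\begin{lemma}\label{sample}
Let $W\subseteq V$ be a $\Gamma$-stable subspace and $y\in V$. If the set of $\tau\in\Gamma$ with $(1+\iota)\tau y\notin W$ has measure less than $\frac1{2s}$, then it is empty.
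\end{lemma}

\begin{proof}
Let $Y$ be the span of the orbit of $y$ in $V/W$. Starting with the class $y_1$ of $y$, choose elements $y_2,\dots,y_j$ of this orbit, each of which makes the pointwise stabilizer in $H$ smaller, until this stabilizer acts trivially on $Y$. Then $j\leq1+\log_2|H|=s$.

By hypothesis and the invariance of the measure, the set of $\tau$ for which $\tau^{-1}\iota\tau$ sends each of $y_1,\dots,y_j$ to its negative has measure greater than $\frac12$. For all these $\tau$, the elements $\tau^{-1}\iota\tau\in H$ induce one and the same automorphism $g$ of $Y$. But the image of $\tau^{-1}\iota\tau$ in $\GL(Y)$ is uniformly distributed on a conjugacy class of the image of $\Gamma$. So this class is $\{g\}$. As $gy_1=-y_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We choose $n_0$ large enough for the finitely many requirements below. In particular, $b=n^{-1/3}$ will satisfy $4s^2b<1$.

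\emph{Step 1: most moduli of conjugates are powers of one number.}
Take $L$ and $Z$ from Lemma \ref{central}, applied to $N$, and put
$$\ell=kn,\qquad t=\tfrac{2}{125}\log n,\qquad\delta=n^{-1/2}.$$
Since $26t=0.416\log n$, the hypotheses of Proposition \ref{rankone} hold for large $n$. Let $B$ be the set defined there.

Let $y\in N^*$ with $h(y)\leq2h(\alpha)$. For every $\tau\in\Gamma$, the number $|\tau y|^2$ lies in $P_L$ and has height at most $4h(\alpha)\leq t/\ell$. By Lemma \ref{central}, $a_L(|\tau y|^2)$ is the mean of $2\bigl|\log|\sigma\tau y|\bigr|$ over $\sigma\in Z$. So \eqref{abound}, applied to $K$, gives
$$\int_\Gamma a_L(|\tau y|^2)\,d\tau=2a_K(y)\leq8k\,h(\alpha).$$
By Markov's inequality, $|\tau y|^2\in B$ for all $\tau$ outside a set of measure at most $8k\,h(\alpha)\sqrt n\leq b$.

Since $\alpha\notin U_K$, Lemma \ref{sample} with $W=0$ shows that $|\tau\alpha|\neq1$ on a set of measure at least $\frac1{2s}>b$. Hence $|\tau\alpha|^2\in B\setminus\{1\}$ for some $\tau$. The $K$-conjugates of a number $u\eta^{1/(2n)}$ as in the theorem have the form $u'\eta^{\pm1/(2n)}$ with $u'\in U_K$. We may therefore replace $\alpha$ by $\tau\alpha$, and assume that
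$$x=|\alpha|^2\in B\setminus\{1\}.$$
We have $h(x)\leq2h(\alpha)$. Proposition \ref{rankone} now shows that $[K(x):K]\leq2n$, and that for each $y\in\{\alpha,x\}$
\begin{equation}\label{most}
(1+\iota)\tau y\in\Q x\quad\text{for all $\tau$ outside a set of measure at most $b$.}
\end{equation}

\emph{Step 2: reflections.}
Call $\sigma,\tau\in\Gamma$ \emph{compatible} if
$$(1+\iota_\sigma)\tau x\in\Q\,\sigma x\qquad\text{and}\qquad(1+\iota_\tau)\sigma x\in\Q\,\tau x.$$
These are the conditions in \eqref{most} for $y=x$ and the elements $\sigma^{-1}\tau$ and $\tau^{-1}\sigma$. So the elements which are not compatible with a given $\sigma$ form a set of measure at most $2b$.

Suppose that $\tau_1,\dots,\tau_j$ are pairwise compatible and that the vectors $x_\nu=\tau_\nu x$ are linearly independent. Let $W$ be their span, and put $r_\nu=-\iota_{\tau_\nu}$. Then $r_\nu x_\nu=-x_\nu$ and $(r_\nu-1)W\subseteq\Q x_\nu$. Thus $r_\nu$ preserves $W$ and acts on it as a reflection.

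The $2^j$ products $g=r_j^{e_j}\cdots r_1^{e_1}$, with $e_\nu\in\{0,1\}$, are distinct on $W$. Indeed, the coefficient of $x_1$ in $gx_1$ is $(-1)^{e_1}$. After cancelling $r_1^{e_1}$ one reads off $e_2$ from the image of $x_2$, and so on. Each product is, up to sign, an element of $H$. Hence $2^j\leq4n$, that is, $j\leq s$.

Fix such a family with $j$ maximal. If $\tau$ is compatible with all $\tau_\nu$, then $\tau x\in W$ by maximality. So $\tau x\in W$ outside a set of measure at most $2sb$. Applying this to $\tau\tau_1,\dots,\tau\tau_j$, we find that $\tau W=W$ outside a set of measure at most $2s^2b<\frac12$. A subgroup of measure greater than $\frac12$ is the whole group, so $W$ is $\Gamma$-stable. In particular $x\in W$, and every $-\iota_\tau$ acts on $W$ as a reflection.

\emph{Step 3: we have $j=1$.}
Assume that $j\geq2$, so that the conjugates $x_1$ and $x_2$ of $x$ are multiplicatively independent.

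Suppose first that $k>n$. By Step 1 we have $[\Q(x_1,x_2):\Q]\leq4kn^2$, and \eqref{adv} gives
$$\frac{(\log k)^2}{k^2n^2}\geq4h(\alpha)^2\geq h(x_1)h(x_2)\gg\frac{1}{kn^2(\log k)^{36}}.$$
This is impossible, as $k>n_0$.

Now let $k\leq n$. Let $T$ be the kernel of the action of $H_0$ on $W$, and let $E$ be its fixed field. Then $E$ is finite over $K^{tr}(i)$ and Galois over $K$. Since $\iota_\sigma\iota_\tau\in H_0$, the elements $\iota_\sigma$ and $\iota_\tau$ agree on $E$ if and only if they agree on $W$. The reflections $-\iota_\tau|_W$ generate a finite subgroup of $\GL_j(\Q)$, and such a reflection group is the Weyl group of a reduced root system (\cite{Bo}, Chapter VI, \S2, no.~5). By the classification (\cite{Bo}, Chapter VI, \S4), an irreducible reduced root system of rank $r$ has at most $2r^2$ positive roots. So our group contains at most $2j^2$ reflections, and
$$m(E)\leq2s^2.$$

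Let $y\in N^*$ lie in the group generated by $x_1$ and $x_2$. For $\sigma\in T$ the quotient $\sigma y/y$ is a root of unity, and is therefore fixed by $T$. Hence $\sigma\mapsto\sigma y/y$ is a character of $T$, which depends multiplicatively on $y$. There are at most $n$ such characters. By the pigeonhole principle there are integers $p,q$, not both zero, with
$$|p|,|q|\leq\sqrt n\qquad\text{and}\qquad y=x_1^px_2^q\in E.$$
If $y$ were in $U_K$, then by \eqref{circle} its image in $W$ would be fixed by $r_1,\dots,r_j$. It would then be orthogonal to the basis $x_1,\dots,x_j$ for an $H$-invariant inner product on $W$, and so be zero, contrary to the independence of $x_1$ and $x_2$. Thus Theorem \ref{uniform} applies to $y\in E$. Using $k\leq n$, we get
$$\frac{\log n}{k\sqrt n}\geq4\sqrt n\,h(\alpha)\geq h(y)\gg\frac{\omega(2ks^2)}{2ks^2}\gg\frac{1}{k(\log n)^5}.$$
This is again impossible for $n\geq n_0$.

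\emph{Step 4: conclusion.}
We now know that $W=\Q x$. So $\Gamma$ acts on $W$ through $\{\pm1\}$, and the $\iota_\tau$, hence all of $H$, act trivially. By \eqref{most} and Lemma \ref{sample}, for every $\tau$ there is $f(\tau)\in\Q$ with $(1+\iota_\tau)\alpha=f(\tau)x$. As $(1+\iota)\alpha=x$, we obtain
$$\iota_\tau\iota\,\alpha=\alpha+(1-f(\tau))x.$$
The element $\iota_\tau\iota$ has finite order and fixes the vector $x$, so $f(\tau)=1$. Therefore $(1+\iota_\tau)(2\alpha-x)=0$ for all $\tau$.

We return to multiplicative notation and put $\gamma=|\alpha|$ and $u=\alpha/\gamma$. By \eqref{circle} we have $u^2\in U_K$, so $u\in U_K\subseteq K^{tr}(i)$. Every $K$-conjugate of $\gamma$ is a root of unity times $\gamma^{\pm1}$. Hence $K^{tr}(i,\alpha)=K^{tr}(i,\gamma)$ is normal over $K$, and equals $N$. Since $H_0$ acts trivially on $W$, the map $\sigma\mapsto\sigma\gamma/\gamma$ is a homomorphism from $H_0$ to the roots of unity. As $|H_0|=n$, it follows that
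$$\gamma^n\in K^{tr}(i)\cap\R=K^{tr}.$$
The $K$-conjugates of $\gamma^n$ are thus real, so they are among $\pm\gamma^{\pm n}$. Those of $\eta=\gamma^{2n}$ are then among $\eta^{\pm1}$, which means that $\eta+\eta^{-1}\in K$. Finally, $\alpha=u\eta^{1/(2n)}$ and $h(\eta)=n\,h(x)\leq2n\,h(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first compute $\lambda_\Q$. Let $\eta>1$ with $\eta+\eta^{-1}\in\Q$. If $\eta$ is rational, then $h(\eta)\geq\log2>\log\varphi$. Otherwise its minimal polynomial over $\mathbb{Z}$ is $pz^2-qz+p$ with $p\geq1$ and $q\geq2p+1$, and
$$2h(\eta)=\log\frac{q+\sqrt{q^2-4p^2}}{2}\geq\log\varphi^2,$$
with equality only for $\eta=\varphi^2$. Hence $\lambda_K\leq\lambda_\Q=\frac12\log\varphi<\frac{61}{250}$.

Let $\alpha\in F^*\setminus U_K$. Put $n'=n(K^{tr}(\alpha))\leq n$ and $n_1=\max(n_0,e^{61k})$. If $n'<n_1$, then Theorem \ref{uniform}, applied to $K^{tr}(\alpha)$, gives for a suitable absolute constant $C$
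$$h(\alpha)\geq c\,\frac{\omega(kn_1)}{kn_1}\geq C^{-k}>\frac{\lambda_K}{n}.$$
If $n'\geq n_1$, then either
$$h(\alpha)>\frac{\log n'}{250\,kn'}\geq\frac{61}{250\,n'}>\frac{\lambda_K}{n},$$
or Theorem \ref{structure} applies and $h(\alpha)\geq h(\eta)/(2n')\geq\lambda_K/n$. This proves the inequality.

Equality forces $n'=n$ and $\alpha=u\eta^{1/(2n)}$ with $h(\eta)=2\lambda_K$. For $K=\Q$ this means $\alpha=u\varphi^{\pm1/n}$ with $u\in U_\Q$. The first factor has absolute value one at all infinite places and the second at all finite places, so $h(\alpha)=h(u)+\lambda_\Q/n$. Thus equality holds precisely when $u$ is a root of unity.

Finally, let $K$ and $n\geq1$ be arbitrary. Choose $\eta>1$ with $\eta+\eta^{-1}\in K$ and $h(\eta)=2\lambda_K$. Put $\gamma=\eta^{1/(2n)}>1$ and $F=K^{tr}(\gamma)$, so that $h(\gamma)=\lambda_K/n$. The $K$-conjugates of $\gamma$ are roots of unity times $\gamma^{\pm1}$, so $\widetilde F=F(i)$. As $\gamma^n=\sqrt\eta\in K^{tr}$, Kummer theory shows that $d=n(F)$ divides $n$ and that $\gamma^d\in K^{tr}(i)\cap\R=K^{tr}$. As in Step 4 above, $\gamma^{2d}+\gamma^{-2d}\in K$. Since $h(\gamma^{2d})=\frac dn h(\eta)$, the minimality of $h(\eta)$ gives $d=n$.
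\end{proof}

\section{Applications}\label{sec:app}

We begin with the degrees not covered by Theorem \ref{sharp}. The order $1/n$ remains correct there, with a nearly optimal dependence on $k$.

\begin{corollary}\label{cor:all}
For every finite extension $F$ of $K^{tr}$ and all $\alpha\in F^*\setminus U_K$ we have
$$h(\alpha)\gg\frac{\omega(k)}{k\,n(F)}.$$
If $i\notin F$, this holds for all $\alpha\in F^*\setminus\{\pm1\}$.
\end{corollary}

\begin{proof}
Let $n'=n(K^{tr}(\alpha))\leq n(F)$. If $n'<n_0$, use Theorem \ref{uniform}. Otherwise, by Theorem \ref{structure}, either $h(\alpha)\gg1/(kn')$, or $h(\alpha)\geq h(\eta)/(2n')$ for a positive number $\eta\neq1$ of degree at most $2k$, and \eqref{dob} applies. If $i\notin F$, then $F\cap U_K=\{\pm1\}$ by \cite{Po}, Lemma 2.
\end{proof}

\begin{corollary}\label{cor:lehmer}
Theorem \ref{uniform} holds without the factor $\omega(km)$, for some absolute $c>0$, if and only if $[\Q(\beta):\Q]\,h(\beta)$ is bounded away from zero on the real algebraic numbers $\beta\neq0,\pm1$.
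\end{corollary}

\begin{proof}
In the proof of Theorem \ref{uniform} the factor $\omega$ enters only through \eqref{dob}, which is applied to a real number. For the converse take $K=\Q(\beta)$, $F=K^{tr}$ and $\alpha=\beta$.
\end{proof}

The next two examples show that the hypotheses of Theorem \ref{sharp} are needed.

\begin{example}\label{ex:hull}
By Salem \cite{Sa45}, every Pisot number is a limit of Salem numbers. So there are infinitely many Salem numbers $\beta<2$. By Northcott's theorem their degrees tend to infinity, and hence their heights tend to zero. Each $\beta+\beta^{-1}$ is totally real. Thus no positive constant $c_F$ works for all quadratic extensions $F$ of $\Q^{tr}$.
\end{example}

\begin{example}\label{ex:four}
Let $\beta=1.4012\ldots$ be the Salem number with minimal polynomial $z^6-z^4-z^3-z^2+1$, and $F=\Q^{tr}(\beta)$. The conjugates $y_1,y_2,y_3$ of $\beta+\beta^{-1}$ are the roots of $z^3-4z-1$. The field $\widetilde F$ is generated over $\Q^{tr}(i)$ by the square roots of the three numbers $y_\nu^2-4$, whose product is $1$. Each of them has conjugates of both signs, so none is a square in $\Q^{tr}(i)$. Hence $n(F)=4$. However,
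$$h(\beta)=0.0562\ldots<0.0601\ldots=\lambda_\Q/4.$$
\end{example}

\begin{remark}
Lemma \ref{disc} also gives a bound with small numerical constants, in terms of the parameter used in \cite{Ga07} and \cite{Po}. The argument is of a classical type (compare \cite{MW94}). It is useful when $m(F)$ is small, or when $F$ has many real embeddings but a large normal hull.

Let $\beta\neq0,\pm1$ be algebraic, and suppose that the proportion of its conjugates over $\Q$ which are real is at least $R>0$. Apply Lemma \ref{disc} to $L=\Q(\beta)$, the set $\Sigma$ of all its real places, and $S=\{\beta^{2e}\mid|e|\leq J\}$. Here $D=2J+1$, $w\geq R$ and $h_S\leq Dh(\beta)/2$. With $y=Dh(\beta)/R$, formula \eqref{local} gives $A\leq2h_S/w\leq y$, and we obtain
\begin{equation}\label{explicit}
2ye^y\geq D^{-1/(R(D-1))}.
\end{equation}
For $J=\lceil R^{-1}\log(3/R)\rceil$ we have $D\leq5R^{-1}\log(3/R)$, and the right hand side is at least $1/e$. So $y>0.15$ and
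$$h(\beta)\geq\frac{R^2}{40\log(3/R)}.$$
This can replace Garza's exponentially small bound throughout the proof of \cite{Po}, Theorem 1.

For instance, let $F$ be the splitting field of $z^5+z^3+1$ over $\Q^{tr}$. This is the pseudo algebraically closed field of \cite{Po}, Example 2, which does not contain $i$. The polynomial has group $S_5$ over $\Q$ and one real root, so $m(F)=15$. Given $\alpha\in F^*\setminus\{\pm1\}$, let $\beta\neq1$ be the modulus of one of its conjugates. By Lemma \ref{central} we have $h(\beta)\leq h(\alpha)$, and $\beta\in L^{tr}$ for a real field $L$ of degree $15$. So we may take $R=\frac1{15}$. Then \eqref{explicit} with $D=41$ gives $y>0.11$, and therefore
$$h(\alpha)>\frac{1}{5600}\qquad\text{for all }\alpha\in F^*\setminus\{\pm1\}.$$
The bound obtained in \cite{Po} is $\frac{1}{2000000}$.
\end{remark}

\end{document}
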